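\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\DeclareMathOperator{\dlog}{dlog}

\title{The Least Conductor of a Liftable Non-Cyclic $p$-Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p\geq 5$ be a prime. We determine how little ramification a local Galois cover in characteristic $p$ can have if its group is a non-cyclic $p$-group and it lifts to characteristic $0$. The least possible conductor is $2p-1$. We also solve the local lifting problem for all $(\Z/p)^2$-covers of conductor less than $3p-1$: such a cover lifts if and only if one of its Artin-Schreier equations is, up to a scalar and lower order terms, the square of another. The proof combines explicit lifts with a residue obstruction that links the lifts of different cyclic subcovers.
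\end{abstract}

\maketitle

\section{INTRODUCTION}

Let $k$ be an algebraically closed field of characteristic $p$. Whether a Galois cover of curves over $k$ lifts to characteristic $0$ depends only on the extensions $k[[z]]/k[[t]]$ at its ramification points. Cyclic extensions always lift. For a non-cyclic $p$-group the answer depends on the extension, and even for $(\Z/p)^2$ it is not known which conductors a liftable extension can have. Green and Matignon \cite{GM98} showed that the smaller of its two conductors is divisible by $p$, and Pagot \cite{Pa02} showed that this condition is not sufficient when the two conductors are equal.

In this paper we find the least conductor of a liftable extension whose group is a non-cyclic $p$-group, and we find all the extensions that attain it. The \textit{conductor} of an extension is one more than its largest upper ramification jump.

\begin{theorem}\label{main}
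Let $p\geq 5$. A $(\Z/p)^2$-extension of $k[[t]]$ of conductor less than $3p-1$ lifts to characteristic $0$ if and only if it can be defined by equations
\begin{equation}\label{form}
y_1^p-y_1=f,\qquad y_2^p-y_2=\kappa f^2+h,
\end{equation}
where $\kappa\in k^*$, the series $f\in k((t))$ has a pole of order $p-1$, and $h\in k((t))$ has a pole of order at most $p-1$. These extensions have conductor $2p-1$. There are also liftable $(\Z/p)^2$-extensions of conductor $3p-1$.
\end{theorem}

\begin{theorem}\label{allgroups}
Let $p\geq 5$, and let $k[[z]]/k[[t]]$ be a $G$-extension whose Sylow $p$-subgroup $P$ is not cyclic. Suppose that $k[[z]]/k[[z]]^P$ has conductor less than $2p$. Then the $G$-extension lifts if and only if $G=(\Z/p)^2$ and the extension has the form \eqref{form}.
\end{theorem}

A lift of a $(\Z/p)^2$-extension is made of lifts of its cyclic subextensions, and these share most of their branch points. In Section \ref{obstruction} we show that, in our range of conductors, the shared points include a rigid configuration of $p$ points. Integrality of residues along this configuration then restricts the position of the other branch points. In Section \ref{lifts} we construct lifts of conductor $sp+p-1$ for every $s\geq 1$, and in Section \ref{groups} we deduce Theorem \ref{allgroups}. We do not determine the full set of liftable conductors beyond $3p-1$.

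\section{The Local Lifting Problem for $(\Z/p)^2$}

From now on $p\geq 5$. The letter $R$ denotes a finite extension of the Witt ring $W(k)$, which we enlarge whenever necessary, and $K$ is its fraction field. We normalize the valuation by $v(p)=1$. We fix $\lambda\in R$ with $\lambda^{p-1}=-p$, and put
$$\beta=v(\lambda^p)=\frac{p}{p-1}=1+\frac{\beta}{p}.$$
The substitution $W=1+\lambda Y$ turns $W^p=1+\lambda^p\psi$ into an equation with reduction $y^p-y=\bar\psi$.

\subsection{Conductors}
A \textit{lift} of a $G$-extension $k[[z]]/k[[t]]$ is a $G$-extension $R[[Z]]/R[[X]]$ that reduces to it. We view a lift as a branched cover of the open unit disc $v(X)>0$. If an extension lifts, then so do its Galois subextensions.

A $(\Z/p)^2$-extension has \textit{type} $(m_1+1,m_2+1)$ if its upper jumps are $m_1\leq m_2$. One of its subextensions of degree $p$ then has conductor $m_1+1$, and the other $p$ have conductor $m_2+1$.

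\begin{question}\label{which}
Which types occur for liftable $(\Z/p)^2$-extensions? In particular, which is the smallest?
\end{question}

There is no such question for cyclic groups, by the theorem of Obus-Wewers \cite{OW} and Pop \cite{Pop}; see \cite{KR} for recent work on metacyclic groups. Matignon \cite{Ma} constructed liftable $(\Z/p)^n$-extensions for every $n$. For $n=2$ they have type $(p^2-p,p^2-p)$.

In the other direction, a liftable extension has $p\mid m_1+1$ by \cite[I, Theorem 5.1]{GM98}. Yang \cite{Ya} extended that theorem to $(\Z/p)^n$, where the smallest conductor of a subextension of degree $p$ must be divisible by $p^{n-1}$. For $(\Z/p)^2$, the obstructions of Bertin \cite{Be} and Chinburg-Guralnick-Harbater \cite{CGH} give nothing more than $p\mid m_1+1$; see \cite[Section 5.2]{Ob}.

When $m_1=m_2$, further obstructions come from the spaces $L_{m+1,2}$. These are two-dimensional $\F_p$-spaces of logarithmic forms on $\P^1_k$ whose nonzero elements have $m+1$ poles and vanish only at $\infty$. They are studied in \cite{Pa02} and \cite{MPT}. We will use the following result.

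\begin{theorem}[Pagot \cite{Pa02}]\label{pagot}
For $p\geq 5$ there is no space $L_{p,2}$ and no space $L_{2p,2}$.
\end{theorem}

\subsection{Lifts of $\Z/p$-Extensions}
A \textit{closed disc} is a set $D=D(x_0,r)=\{v(X-x_0)\geq r\}$ with $v(x_0)>0$ and $r>0$ rational. It has a coordinate $\xi=(X-x_0)/\alpha$, where $v(\alpha)=r$, and a Gauss valuation $v_D$. We put $v_D(g\,d\xi)=v_D(g)$. For $x\in D$ we write $\bar x\in k$ for the reduction of $\xi(x)$. The fibers of $x\mapsto \bar x$ are the \textit{residue classes} of $D$. The \textit{leading term} of a function or a form is its reduction after division by a constant of the same valuation. It is defined up to $k^*$.

Let $W^p=F$ define a lift of a $\Z/p$-extension, with branch locus $B_F$. The cardinality of $B_F$ is the conductor. The following is the standard description of the Hurwitz tree of the lift; see \cite[III]{GM99} and \cite{He}.

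\begin{proposition}\label{tree}
Let $D=D(x_0,r)$ be a closed disc that meets $B_F$, and put
$$w_D(F)=\beta-\int_0^r\bigl(|B_F\cap D(x_0,s)|-1\bigr)\,ds,\qquad \omega_D(F)=\frac{d\xi}{\prod_{x\in B_F\cap D}(\xi-\bar x)}.$$
Then $0\leq w_D(F)<\beta$, and the following hold.
\begin{enumerate}
\item If $w_D(F)=0$, then $\dlog F$ has valuation $0$ and leading term $\omega_D(F)$.
\item If $w_D(F)>0$, then $F=M^p(1+u)$, where $u$ and $du$ have valuation $w_D(F)$, and $du$ has leading term $\omega_D(F)$.
\end{enumerate}
\end{proposition}

In case (1) all poles of $\omega_D(F)$ are simple. In case (2) the form $\omega_D(F)$ is exact, so none of its poles has order congruent to $1$ modulo $p$.

Where we say so, we also allow $D=D(0,0)$. In that case $\xi=X$ reduces to $t$, we put $w_D(F)=\beta$, and $F=M^p(1+\lambda^p\psi)$, where $y^p-y=\bar\psi$ defines the extension of $k[[t]]$.

\subsection{Inner Factors}
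Let $D=D(0,r)$ with $r\geq 0$. Let $\mathcal E$ be the field of series $\sum_{n\in\Z}a_n\xi^n$ over $K$ with bounded coefficients and $a_n\to 0$ as $n\to-\infty$. It contains the fraction field of $R[[X]]$, it is complete for $v_D$, and its residue field is $k((\xi))$. We write $A\equiv_w A'$ if $v_D(A-A')>w$. The \textit{polar part} of a series is the sum of its terms with negative exponent.

Every $E\in\mathcal E^*$ factors uniquely as $c\,\xi^dE^-E^+$, where $c\in K^*$, $E^+\in 1+\xi R[[\xi]]$, and $E^--1$ has positive valuation and only negative exponents. We call $E^-$ the \textit{inner factor}. For a rational function it is the product of $(1-x/X)^{\mathrm{ord}_xE}$ over the points with $v(x)>r$. If $v_D(u)\geq w>0$, then $(1+u)^{\pm}-1$ has valuation at least $w$, and $(1+u)^--1$ is $\equiv_w$ to the polar part of $u$.

Take $r=0$ and let $F$ define a lift. Then $p\mid d$, and $F^+$ is a $p$-th power by Hensel's lemma. We may therefore always assume that $F$ is a rational function whose divisor is supported on $B_F$.

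Suppose that $v_D(n)>0$. The binomial theorem gives
\begin{equation}\label{binomial}
(1+n)^p-1\equiv_{p\,v_D(n)} n^p\ \text{ if }p\,v_D(n)<\beta,\qquad (1+n)^p-1\equiv_\beta n^p+pn\ \text{ otherwise}.
\end{equation}

\begin{lemma}\label{inner}
Let $F$ define a lift. Let $D=D(0,r)$, with $r\geq 0$, meet $B_F$, and suppose that $w=w_D(F)>0$. Suppose that $F^-N^p\equiv_w 1+g$, where $v_D(N-1)>0$ and $g$ is a polynomial in $\xi^{-1}$ with all exponents prime to $p$. Then $v_D(g)\geq w$. Let $\bar g$ be the reduction of $g$ after division by a constant of valuation $w$, taken to be $\lambda^p$ if $r=0$.
\begin{enumerate}
\item If $r>0$, then $d\bar g$ is the polar part of $\omega_D(F)$ at $0$, up to $k^*$.
\item If $r=0$, then $y^p-y=\bar g$ defines the extension of $k[[t]]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $F=M^p(1+u)$ with $v_D(u)=w$. Then $1+g\equiv_w(1+n)^p(1+u)^-$, where $1+n=NM^-$. If $p\,v_D(n)<w$, then the leading term of $g$ is a $p$-th power by \eqref{binomial}, which is impossible. So $p\,v_D(n)\geq w$ and $v_D(g)\geq w$. By \eqref{binomial} again, $\bar g$ differs from the polar part of $\bar u$ by an element of the form $\bar n^p$ if $r>0$, and of the form $\bar n^p-\bar n$ if $r=0$.
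\end{proof}

\begin{lemma}\label{small}
Let $F$ define a lift, and let $D=D(0,r)$ with $0\leq r<\rho$. Suppose that exactly $n$ points of $B_F$ satisfy $v(x)>r$, where $2\leq n\leq p$, and that they lie in distinct residue classes of $D(0,\rho)$. Let $G=\prod(X-x)^{a_x}$ be a product over these points with $a_x\equiv\mathrm{ord}_xF$ mod $p$ and $\sum a_x=0$. Then
$$v_D(G-1)=w_D(F)=(n-1)(\rho-r).$$
The leading term $\bar g$ of $G-1$ is a polynomial of degree $n-1$ in $\xi^{-1}$, and it satisfies (1) and (2) of Lemma \ref{inner}.
\end{lemma}

\begin{proof}
The form $\omega_{D(0,\rho)}(F)$ has simple poles, so $w_{D(0,\rho)}(F)=0$. This gives the value of $w=w_D(F)$. The form is regular at $\infty$, so the orders of $F$ at the $n$ points have sum divisible by $p$, and $G$ exists. We have $G=1+\sum_{i\geq 1}e_i\xi^{-i}$ with $v(e_i)\geq i(\rho-r)$. The terms with $i\geq p$ have valuation greater than $w$, so Lemma \ref{inner} applies to $g=\sum_{i<p}e_i\xi^{-i}$.
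\end{proof}

\section{A Residue Obstruction for $(\Z/p)^2$-Covers}\label{obstruction}

In this section we fix a lift of a $(\Z/p)^2$-extension of type $(m_1+1,m_2+1)$ with $m_2+1<3p-1$. We locate its branch points step by step, and conclude in Theorem \ref{necessity} that the extension has the form \eqref{form}.

\subsection{Branch Loci}
Let $F_\infty$ define the lift of a subextension of conductor $m_1+1$. Let $F_j=F_0F_\infty^{-j}$, for $j=0,\ldots,p-1$, define the lifts of the other subextensions of degree $p$. Inertia groups in characteristic $0$ are cyclic. So the branch locus $B$ is the disjoint union of sets $B_i$, for $i\in\P^1(\F_p)$, such that $F_i$ is branched exactly on $B\setminus B_i$. This is the pattern of shared branch points described in \cite{GM98} and \cite{Ya}.

Comparing conductors, we see that the sets $B_j$ with $j\in\F_p$ have a common size $\mu$. If $\nu=|B_\infty|$, then
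$$m_1+1=p\mu,\qquad m_2+1=(p-1)\mu+\nu,\qquad \nu\geq\mu\geq 1.$$
Our bound on the conductor leaves two cases:
\begin{equation}\label{cases}
\mu=1\text{ and }\nu\leq 2p-1,\qquad\text{or}\qquad \mu=2\text{ and }\nu\leq p.
\end{equation}
For a closed disc $D$, put $Q_i=\prod_{x\in B_i\cap D}(\xi-\bar x)$. Then $\omega_D(F_i)=d\xi/\prod_{i'\neq i}Q_{i'}$.

\begin{definition}
A \textit{cluster} is a set $C=B\cap D$, for a closed disc $D$, which consists of $p$ points that lie in distinct residue classes of $D$ and belong to $p$ different sets $B_i$. We say that $C$ \textit{omits} the remaining index.
\end{definition}

Two discs are nested or disjoint, so distinct clusters are disjoint.

\begin{lemma}\label{dichotomy}
Let $D$ be a closed disc that meets at least two of the sets $B_i$. Then either $p$ of the polynomials $Q_i$ are equal, or $B\cap D$ is a cluster. If $w_D(F_l)>\min_i w_D(F_i)$, then the $Q_i$ with $i\neq l$ are equal.
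\end{lemma}

\begin{proof}
Put $w=\min_iw_D(F_i)$. If $w=0$, let $\eta_i$ be the reduction of $\dlog F_i$. If $w>0$, write $F_i=M_i^p(1+u_i)$ with $v_D(u_i)\geq w$, and let $\eta_i$ be the reduction of $du_i$ after division by a fixed constant of valuation $w$. By \eqref{binomial}, this does not depend on $M_i$. In both cases $\eta_j=\eta_0-j\eta_\infty$. Moreover $\eta_i$ is a nonzero multiple of $\omega_D(F_i)$ if $w_D(F_i)=w$, and $\eta_i=0$ otherwise.

If $\eta_l=0$, then the other forms are nonzero and proportional, so the $Q_i$ with $i\neq l$ are equal. Suppose now that no $\eta_i$ is zero, and put $\varphi=\eta_0/\eta_\infty$. Then $\varphi-j$ is a nonzero multiple of $Q_j/Q_\infty$. If $\varphi$ is constant, then all the $Q_i$ are equal. So assume that $\varphi$ has degree $d\geq 1$. Taking $j\in\F_p$ with $j\neq\varphi(\infty)$ shows that $d\leq\mu\leq 2$.

Write $Q_i=QQ_i'$, where $Q$ is the greatest common divisor of the $Q_i$. The $Q_i'$ cut out the finite points of $p+1$ fibers of $\varphi$. Since $\varphi$ has at most two critical values, one of the $Q_i'$ has a simple root. At this root the forms $\eta_{i'}$ with $i'\neq i$ have a pole of order congruent to $1$ modulo $p$. Hence $w=0$. It follows that $Q=1$ and that $\prod Q_i$ has simple roots.

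If $\varphi(\infty)\notin\P^1(\F_p)$, then the $\eta_i$ span a space $L_{dp,2}$, contrary to Theorem \ref{pagot}. So we may change the basis of the Galois group, within this proof, and assume that $\varphi(\infty)=\infty$. If $d=1$, then $B\cap D$ is a cluster. Suppose that $d=2$. We have
$$\eta_\infty=\frac{c\,d\xi}{Q_\infty^p(\varphi^p-\varphi)},\qquad c\in k^*,\qquad \deg Q_\infty\leq 1.$$
If $Q_\infty=1$, then the residues $-c/\varphi'$ at the $2p$ poles are distinct, which is impossible because they lie in $\F_p$. Otherwise we may assume that $Q_\infty=\xi$ and $\varphi=a\xi+a_0+b\xi^{-1}$ with $ab\neq 0$. At $\infty$ we have
$$\eta_\infty=c\,\xi^{-p}\sum_{n\geq 0}\varphi^{-p(n+1)}\varphi^n\,d\xi.$$
Only the term $n=1$ contributes to the coefficient of $\xi^{-3p-1}$, which is $ca^{-2p}b\neq 0$. For a logarithmic form, this coefficient is the $p$-th power of the coefficient of $\xi^{-4}$. That coefficient is zero, a contradiction.
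\end{proof}

\begin{lemma}\label{exist}
Let $U$ be the open unit disc or a residue class of a closed disc. Let $S$ be a possibly empty union of clusters that omit $\infty$. If $U\setminus S$ meets two of the sets $B_j$ with $j\in\F_p$, then $U$ contains a cluster disjoint from $S$.
\end{lemma}

\begin{proof}
Let $D\subset U$ be a minimal closed disc such that $D\setminus S$ meets two of these sets. Each cluster in $S$ is contained in $D$ or disjoint from it. So $S$ contributes the same factor to every $Q_j$ with $j\in\F_p$. The remaining factors are pairwise coprime by minimality, and at least two of them are not constant. Hence no $p-1$ of these $Q_j$ are equal. By Lemma \ref{dichotomy}, $B\cap D$ is a cluster. It contains points outside $S$, so it is disjoint from $S$.
\end{proof}

\subsection{Key Lemmas}
Let $C$ be a cluster that omits $l$. After a translation we may assume that $0\in C$, so that its disc is $D(0,\rho)$. Choose $i\neq l$. Let
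$$G_1=\prod_{x\in C}(X-x)^{a_x},\qquad G_2=\prod_{x\in C\setminus B_i}(X-x)^{b_x},$$
where the exponents are congruent modulo $p$ to the orders of $F_l$ and $F_i$ respectively, and $\sum a_x=\sum b_x=0$. The next lemma says that the leading term of $G_1-1$ determines that of $G_2-1$. This is our obstruction.

\begin{lemma}\label{residue}
Let $D=D(0,r)$ with $0\leq r<\rho$. For $e=1,2$, suppose that $G_e-1$ has valuation $(p-e)(\rho-r)$ and that its leading term $g_e$ has a pole of order $p-e$ at $0$. Let $z$ be a uniformizer of $k[[\xi]]$ with $g_1=z^{1-p}$. Then
$$dg_2\equiv\kappa\, z^{1-p}dz \mod k[[z]]\,dz$$
for some $\kappa\in k^*$.
\end{lemma}

\begin{proof}
The form $\Omega_e=\dlog G_e$ has valuation $(p-e)(\rho-r)$ and leading term $dg_e$. Now $\Omega_1$ has $p$ simple poles in the open disc $v(X)>r$, and $dg_1$ has a pole of order $p$ at $0$. So $\Omega_1$ has no zero in that disc.

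Let $1\leq n\leq p-2$. The poles of the form $\Theta_n=(\Omega_2/\Omega_1)^n\,\Omega_1$ in the open disc therefore lie in $C$, and the sum of its residues there is
$$\sigma_n=\sum_{x\in C\setminus B_i}b_x^n\,a_x^{1-n}\in\Z_{(p)}.$$
This sum is also the coefficient of $\xi^{-1}d\xi$ in the expansion of $\Theta_n$ over $\mathcal E$. We have $v_D(\Theta_n)=(p-1-n)(\rho-r)$. Since $w_{D(0,\rho)}(F_l)\geq 0$, we have $(p-1)\rho\leq\beta$, and hence
$$0<v_D(\Theta_n)\leq\frac{p(p-2)}{(p-1)^2}<1.$$
So $\sigma_n$ has positive valuation. It is a rational number, and therefore $v(\sigma_n)\geq 1>v_D(\Theta_n)$. Thus the leading term of $\Theta_n$ has residue zero at $0$.

Put $\phi=dg_2/dg_1=\kappa z+\cdots$, where $\kappa\neq 0$. Since $dg_1=z^{-p}dz$, we have shown that the coefficient of $z^{p-1}$ in $\phi^n$ is zero for $1\leq n\leq p-2$. Suppose that $\phi=\kappa z(1+\gamma z^m+\cdots)$ with $\gamma\neq 0$ and $1\leq m\leq p-2$. For $n=p-1-m$ that coefficient is $n\kappa^n\gamma\neq 0$, a contradiction. Hence $\phi\equiv\kappa z$ mod $z^p$.
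\end{proof}

The \textit{outer disc} of $C$ is the smallest closed disc that contains $C$ and another point of $B$. In it, $C$ lies in the residue class $\xi=0$, and no other point of $B$ does.

\begin{lemma}\label{outer}
On the outer disc of $C$, the $Q_i$ with $i\neq l$ are equal to one polynomial $Q$. The form $d\xi/(Q^{p-1}Q_l)$ is exact, and
\begin{equation}\label{congruence}
Q_l\equiv c\,Q/\xi \mod \xi^{p-1}
\end{equation}
for some $c\in k^*$. Moreover $\deg Q_l\geq p-1$ and $l=\infty$.
\end{lemma}

\begin{proof}
Let $D=D(0,r)$ be the outer disc. By Lemma \ref{small},
$$w_D(F_l)=(p-1)(\rho-r)>w_D(F_i)=(p-2)(\rho-r)>0\qquad(i\neq l).$$
So the $Q_i$ with $i\neq l$ are equal by Lemma \ref{dichotomy}, and $\omega_D(F_i)=d\xi/(Q^{p-1}Q_l)$ is exact. Lemma \ref{small} also shows that Lemma \ref{residue} applies. The polar part of $\omega_D(F_l)=d\xi/Q^p$ at $0$ is a multiple of $\xi^{-p}d\xi$, so $z$ is a constant multiple of $\xi$. Hence the polar part of $\omega_D(F_i)$ at $0$ is a multiple of $\xi^{1-p}d\xi$. Since $(Q/\xi)^p$ is constant modulo $\xi^p$, this is \eqref{congruence}.

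We have $\deg Q\leq\mu\leq 2$. Suppose that $\deg Q_l<p-1$. Then \eqref{congruence} gives $Q=\xi Q_l$. As $D$ contains a branch point outside $C$, we must have $Q_l=\xi-b$ with $b\neq 0$. So the residue class $\xi=b$ contains exactly one point of each of the $p+1$ sets $B_i$. By Lemma \ref{exist}, it contains a cluster $C'$, say omitting $l'$. The outer disc of $C'$ contains just these $p+1$ branch points. On that disc $Q=\xi$ and $\deg Q_{l'}=1$, which contradicts \eqref{congruence} for $C'$. Hence $|B_l|\geq\deg Q_l\geq p-1>\mu$, and so $l=\infty$.
\end{proof}

By Lemmas \ref{exist} and \ref{outer}, the set $B\setminus B_\infty$ is a union of $\mu$ clusters.

\begin{lemma}\label{muone}
We have $\mu=1$.
\end{lemma}

\begin{proof}
Suppose that there are two clusters $C$ and $C'$, with outer discs $D$ and $D'$. By \eqref{cases}, $B_\infty$ has at most $p$ points, and each of the two discs contains at least $p-1$ of them. So we may assume that $D'\subseteq D$. On $D$ we then have $Q=\xi(\xi-b)$, where $C$ and $C'$ lie in the classes $\xi=0$ and $\xi=b\neq 0$. By exactness, $Q_\infty$ has no simple root other than possibly $b$.

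If $D'\neq D$, then $D'$ lies in the class $\xi=b$. So $Q_\infty=(\xi-b)^n$ with $n=p-1$ or $n=p$. By \eqref{congruence}, $(\xi-b)^{n-1}$ is constant modulo $\xi^{p-1}$, which is false.

If $D'=D$, then $Q_\infty(b)\neq 0$, so $Q_\infty$ has no simple root. Applying \eqref{congruence} to both clusters gives
$$Q_\infty\equiv c(\xi-b)\mod \xi^{p-1},\qquad Q_\infty\equiv c'\xi\mod(\xi-b)^{p-1}.$$
So the second derivative $Q_\infty''$ is divisible by $\xi^{p-3}(\xi-b)^{p-3}$. Its degree is at most $p-3$, so it is zero. Hence $Q_\infty=\gamma\xi^p+c(\xi-b)$ for some $\gamma\in k$. This polynomial has simple roots, a contradiction.
\end{proof}

We also need two facts about exact forms.

\begin{lemma}\label{exact}
Let $A\in k[\xi]$ be a non-constant polynomial.
\begin{enumerate}
\item If $\deg A=p$ and $d\xi/A$ is exact, then $A$ has only one root.
\item If $\deg A<2p$, $A\equiv 1$ mod $\xi^{p-1}$, and $\xi\,d\xi/A$ is exact, then $A=(1-c\xi)^p$ for some $c\in k^*$.
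\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $A$ has $s\geq 2$ distinct roots. Integrating the partial fraction expansion gives a primitive of degree $p-s$ that vanishes at $\infty$. Its differential vanishes to order $p-2$ there, so the primitive vanishes to order at least $p-1$. This exceeds its degree.

(2) By exactness, $A$ has no simple root. Suppose that $A$ is not a $p$-th power, and let $s\geq 1$ be the number of its roots of multiplicity prime to $p$. The numerator of $A'/A$ is nonzero, has degree at most $s-1$, and is divisible by $\xi^{p-2}$. So $s\geq p-1$. Since $2s\leq\deg A<2p$, we have $s=p-1$. Hence $A=P^2$ or $A=P^2(1-c\xi)$, where $\deg P=p-1$, $P(0)=1$, and, in the second case, $P(1/c)=0$.

In the first case $P=1-\gamma\xi^{p-1}$ with $\gamma\neq 0$. The coefficient of $\xi^{2p-1}$ in $\xi/P^2$ is then $3\gamma^2\neq 0$, contrary to exactness. In the second case $P^2\equiv(1-c\xi)^{p-1}$ mod $\xi^{p-1}$, so $P=(1-c\xi)^{(p-1)/2}+\gamma\xi^{p-1}$. Now $P(1/c)=0$ forces $\gamma=0$, contrary to $\deg P=p-1$.
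\end{proof}

\subsection{Main Theorem}

\begin{theorem}\label{necessity}
A liftable $(\Z/p)^2$-extension of conductor less than $3p-1$ has the form \eqref{form}.
\end{theorem}

\begin{proof}
By Lemma \ref{muone}, $C=B\setminus B_\infty$ is a single cluster, and $\nu\leq 2p-1$. We keep the notation $\rho$, $G_1$, $G_2$, with $l=\infty$ and $i=0$. Since $F_\infty$ is branched only on $C$, we have $\rho=\beta/(p-1)$.

\textit{Step 1: the nearest points of $B_\infty$.} Let $D_1=D(0,r_1)$ be the outer disc of $C$. On it $Q=\xi$. By Lemmas \ref{outer} and \ref{exact}(2), $D_1$ contains exactly $p$ points of $B_\infty$, all in one residue class. Let $c$ be one of them, so that $v(c)=r_1$, and let $D(c,\rho')$ be the smallest closed disc containing them. By Lemma \ref{exact}(1), $\omega_{D(c,\rho')}(F_0)$ is not exact. So these points lie in distinct residue classes of $D(c,\rho')$.

Let $H$ be the product attached to these $p$ points and to $F_0$ as in Lemma \ref{small}. That lemma, applied at the centers $0$ and $c$, gives
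\begin{equation}\label{wone}
v_{D_1}(G_2-1)=v_{D_1}(H-1)=w_1,\qquad w_1:=w_{D_1}(F_0)=(p-2)(\rho-r_1)=(p-1)(\rho'-r_1).
\end{equation}
The disc $D_1$ contains $2p-1$ branch points of $F_0$, so $w_1+(2p-2)r_1\leq\beta=(p-1)\rho$. Therefore
\begin{equation}\label{bounds}
r_1\leq\frac{\rho}{p}=\frac1{(p-1)^2},\qquad w_1\geq\frac{p-2}{p-1},\qquad 2w_1>\beta,\qquad 1+w_1>\beta.
\end{equation}

\textit{Step 2: the next disc.} If $\nu>p$, let $D=D(0,r)$ be the smallest closed disc that contains $D_1$ and a further branch point. If $\nu=p$, let $D=D(0,0)$ and $r=0$. Put $d=r_1-r>0$ and $\gamma=\xi(c)$, so that $v(\gamma)=d$. Then
$$w:=w_D(F_0)=w_1+(2p-2)d\leq\beta.$$
Up to the $p$-th power of an inner factor, the inner factor of $F_0$ on $D$ is $G_2H$. Write
$$G_2=1+\sum_{n\geq 1}e_n\xi^{-n},\qquad H=1+\sum_{n\geq 1}e_n'(\xi-\gamma)^{-n}.$$
By \eqref{wone}, $e_n$ and $e_n'$ have valuation at least $w_1+nd$. They also have valuation at least $n(\rho'-r)$, since $\rho>\rho'$. By \eqref{wone} and \eqref{bounds},
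$$(p+1)(\rho'-r)-w=\frac{2w_1}{p-1}-(p-3)d>0.$$
So $G_2\equiv_w1+g$ and $H\equiv_w 1+\tilde g$, where $g$ and $\tilde g$ are the sums of the terms with $1\leq n\leq p$.

The coefficient of $\xi^{-n}$ in the expansion of $g+\tilde g$ has valuation at least $w_1+nd$, and this exceeds $w$ for $n>2p-2$. So the only exponent divisible by $p$ that matters is $n=p$. Write the coefficient of $\xi^{-p}$ as $\theta^p$, and put $\tau=\theta/(\xi-\gamma)$. Then $v(\theta)\geq w_1/p+d$. Since $w\leq\beta$, we have
$$w\leq 1+\frac wp<1+\frac{w_1}{p}+2d.$$
Hence $p\tau^2\equiv_w0$ and $p\tau\equiv_wp\theta\xi^{-1}$. Using \eqref{bounds} to discard products, we obtain
$$G_2H(1-\tau)^p\equiv_w1+g^*,\qquad g^*=g+\tilde g-\tau^p-p\tau.$$
By the choice of $\theta$, $g^*$ is $\equiv_w$ to a polynomial in $\xi^{-1}$ with exponents prime to $p$. So Lemma \ref{inner} applies. It shows that $v_D(g^*)=w$, and that the leading term $\bar g^*$ has a pole of order $2p-2$.

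\textit{Step 3: the leading term.} The function $(\xi-\gamma)^p(\tilde g-\tau^p-p\tau)$ is a polynomial in $\xi$. So is $\xi^pg$, and $pg\equiv_w0$ by \eqref{bounds}. Hence the polar part of $(\xi-\gamma)^pg^*$ is $\equiv_w-\gamma^pg$. It follows that
$$v_D(G_2-1)=v_D(g)=w-pd=(p-2)(\rho-r),$$
and that the leading term $g_2$ of $G_2-1$ is the polar part of $\xi^p\bar g^*$. In particular $g_2$ has a pole of order $p-2$.

Lemma \ref{small} applies to $F_\infty$ and $G_1$ on $D$. So the hypotheses of Lemma \ref{residue} hold on $D$, and $g_2$ is congruent to a nonzero multiple of $z^{2-p}$ modulo $k[[z]]$. Since $(\xi/z)^p$ is constant modulo $z^p$, we conclude that
\begin{equation}\label{square}
\bar g^*\equiv\kappa z^{2-2p}\mod z^{-p}k[[z]],\qquad\kappa\in k^*.
\end{equation}

Suppose that $\nu>p$. Then $\omega_D(F_\infty)=\xi^{-p}d\xi$, so $z$ is a constant multiple of $\xi$. Up to a scalar, $\omega_D(F_0)=d\xi/(\xi^{2p-1}A)$, where $A(0)=1$ and $1\leq\deg A\leq\nu-p<p$. This form is exact, and its polar part at $0$ is a multiple of $d\bar g^*$. Since $d(\xi^{-p})=0$, \eqref{square} gives $A\equiv 1$ mod $\xi^{p-1}$. This contradicts Lemma \ref{exact}(2).

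Therefore $\nu=p$ and $r=0$. By Lemmas \ref{inner} and \ref{small}, the extension is defined by $y_1^p-y_1=z^{1-p}$ and $y_2^p-y_2=\bar g^*$. A term $az^{-p}$ in the second equation can be replaced by $a^{1/p}z^{-1}$. So \eqref{square} gives \eqref{form}, with $f=z^{1-p}$.
\end{proof}

\begin{example}
Let $3\leq\nu\leq p-1$. By Theorem \ref{necessity}, no extension of type $(p,p-1+\nu)$ lifts. This is not visible in the Hurwitz trees of the cyclic subcovers. Place a cluster in $D(0,\rho)$, with $\rho=\beta/(p-1)$, and place $B_\infty$ in the class $\xi=1$ of $D=D(0,\rho/\nu)$. Then $w_D(F_j)=(p-2)(\rho-\rho/\nu)$ for all $j\in\F_p$, as required. The forms
$$\frac{d\xi}{\xi^p}\qquad\text{and}\qquad\frac{d\xi}{\xi^{p-1}(\xi-1)^\nu}$$
are exact, and the logarithmic form $d\xi/(\xi^\nu-\xi)$ completes the tree at $B_\infty$. What fails is the congruence \eqref{congruence}, which involves two subcovers at once.
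\end{example}

\section{Lifts of Covers of Type $(p,sp+p-1)$}\label{lifts}

We now construct lifts. The two Kummer equations share a cluster at $0$. On the unit circle the contribution of this cluster to the second equation is too large, and we cancel it with $sp$ further branch points.

\begin{proposition}\label{construction}
Let $s\geq 1$ and $\kappa\in k^*$. Let $h\in t^{-1}k[t^{-1}]$ have degree less than $sp$ in $t^{-1}$. Then the extension defined by
$$y_1^p-y_1=t^{1-p},\qquad y_2^p-y_2=\kappa t^{2-p-sp}+h$$
lifts to characteristic $0$.
\end{proposition}

\begin{proof}
All valuations and congruences refer to $D(0,0)$. Put $\rho=\beta/(p-1)$. Since $p\geq 5$, we have
\begin{equation}\label{five}
2(\beta-\rho)>\beta,\qquad 2\rho<1.
\end{equation}
Choose $a$ with $a^{p-1}=-\lambda^p$, so that $v(a)=\rho$. For each $(p-1)$-th root of unity $\zeta\in\Z_p$, choose an integer $n_\zeta\equiv\zeta$ mod $p^2$. Put
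$$G_1=\prod_\zeta\Bigl(1-\frac{\zeta a}{X}\Bigr)=1+\lambda^pX^{1-p},\qquad G_2=\prod_\zeta\Bigl(1-\frac{\zeta a}{X}\Bigr)^{n_\zeta}.$$
For $1\leq n\leq p-1$, the sum $\sum n_\zeta\zeta^n$ is a unit if $n=p-2$, and is divisible by $p^2$ otherwise. For $n\geq p$, the coefficient of $X^{-n}$ in $G_2$ has valuation at least $p\rho>\beta$. So Newton's identities give
$$G_2\equiv_\beta1+\epsilon X^{2-p},\qquad v(\epsilon)=(p-2)\rho=\beta-\rho.$$

Lift $\kappa$ to $\tilde\kappa\in R^*$, and lift $h$ to $\tilde h\in X^{-1}R[X^{-1}]$ of the same degree. Choose $c$ with $(-c)^{sp}\epsilon=\lambda^p\tilde\kappa$, so that $v(c)=\rho/(sp)$. Put
$$\Psi=\frac{\tilde\kappa X^{2-p}+X^{sp}\tilde h}{(X-c)^{sp}}.$$
This function reduces to $\kappa t^{2-p-sp}+h$ and vanishes at $\infty$. So $\Psi=\Psi_0+\Psi_c$, the sum of its principal parts at $0$ and at $c$.

Now $\lambda^p\Psi_0$ is the principal part of $\epsilon X^{2-p}(1-X/c)^{-sp}$ at $0$. Apart from $\epsilon X^{2-p}$, its terms have coefficients divisible by $p\epsilon c^{-j}$ with $1\leq j\leq p-3$. These have valuation at least $1+\beta-2\rho>\beta$. Thus $G_2\equiv_\beta1+\lambda^p\Psi_0$. It follows that $\lambda^p\Psi_c$, which is a polynomial of degree at most $sp$ in $S=1/(X-c)$, has coefficients of valuation at least $\beta-\rho$. Write its coefficient of $S^{sp}$ as $\theta^p$, and put
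$$H=1+\lambda^p\Psi_c-\theta^pS^{sp}-p\theta S^s.$$
This is a polynomial of degree less than $sp$ in $S$. By \eqref{five}, $v(p\theta^2)>1+\beta/p=\beta$, so $(1-\theta S^s)^p\equiv_\beta1-\theta^pS^{sp}-p\theta S^s$. Using \eqref{five} again to discard products, we get
$$G_2H\equiv_\beta(1+\lambda^p\Psi)(1-\theta S^s)^p.$$

Consider the normalization of $R[[X]]$ in the extension defined by $W_1^p=G_1$ and $W_2^p=G_2H$. We have shown that it is \'etale at the generic point of the special fiber, and that its residue field extension there is the given extension of $k((t))$. The different criterion \cite[I, 3.4]{GM98} says that in this situation the degree $d_\eta$ of the generic different is at least the degree $d_s$ of the different of the given extension, and that the normalization is a lift if equality holds.

The branch points are among $0$, the $p-1$ points $\zeta a$, the point $c$, and the at most $sp-1$ zeros of $H$. Each contributes $p(p-1)$ to $d_\eta$. So $d_\eta\leq p(p-1)(p+sp)$. By the conductor-discriminant formula,
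$$d_s=(p-1)\bigl(p+p(sp+p-1)\bigr)=p(p-1)(p+sp).$$
Hence $d_\eta=d_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Necessity is Theorem \ref{necessity}. Given an extension of the form \eqref{form}, choose the uniformizer $t$ so that $f=t^{1-p}$, and replace $h$ by its polar part. The extension then lifts by Proposition \ref{construction} with $s=1$. The case $s=2$ gives liftable extensions of conductor $3p-1$.
\end{proof}

\section{Groups with Non-Cyclic Sylow Subgroup}\label{groups}

\begin{proof}[Proof of Theorem \ref{allgroups}]
Extensions of the form \eqref{form} lift by Theorem \ref{main}. Conversely, suppose that the $G$-extension lifts. Recall that $P$ is normal in $G$. It has a quotient $(\Z/p)^2$, and by Theorem \ref{main} every such quotient gives an extension of the form \eqref{form}. Its upper jumps are $p-1$ and $2p-2$, and its lower jumps are $p-1$ and $p^2-1$.

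We first show that $|P|=p^2$. Otherwise, passing to a quotient, we may assume that $P$ is non-cyclic of order $p^3$. If $P=(\Z/p)^3$, then the conductor is at least $p^2$ by \cite{Ya}. The upper jumps of a $\Z/p^2$-extension in characteristic $p$ satisfy $u_2\geq pu_1$. So if $P=\Z/p^2\times\Z/p$, then the conductor exceeds $p(p-1)$. Both cases contradict the hypothesis.

Suppose that $P$ is non-abelian. Its last nontrivial ramification group is central \cite[IV, Proposition 10]{Se}, so it is the center $\langle\sigma\rangle$, which has order $p$. Let $m$ be the last lower jump and $u$ the last upper jump. Then $2p-2<u<2p-1$ and $m=p^2-1+p^2(u-2p+2)$, so
$$p^2<m+1<2p^2.$$
By Weierstrass preparation, $\sigma$ has $m+1$ fixed points on the lifted disc. The group $P$ permutes them with cyclic stabilizers. If $P$ has exponent $p$, then each orbit has $p^2$ elements, which is impossible. Otherwise $P$ has a cyclic subgroup of order $p^2$, with lower jumps $m'\geq p-1$ and $m$. The inequality $u_2\geq pu_1$ for this subgroup gives $m\geq(p^2-p+1)m'>2p^2$, which is again impossible. Hence $P=(\Z/p)^2$.

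Finally, suppose that $G\neq P$. The group $G/P$ has order prime to $p$ and acts faithfully on the quotient disc $R[[Z]]^P=R[[X]]$. We may choose $X$ so that a generator acts by $X\mapsto\zeta X$, where $\zeta$ is a root of unity and $\zeta-1$ is a unit. Then every stable closed disc contains $0$. The set $B_\infty$ is stable, since it consists of the branch points whose inertia group is the last ramification group of $P$. So its complement $C$ in $B$ is stable too. By Step 1 in the proof of Theorem \ref{necessity}, the smallest closed discs containing $C$ and $B_\infty$ are disjoint. Both are stable, a contradiction.
\end{proof}

\end{document}
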